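\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=20cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{oss}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^{1}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\T}{\mathrm{Teich}}
\newcommand{\LHdim}{\mathcal{LH}\mathrm{dim}}
\newcommand{\LBdim}{\mathcal{LB}\mathrm{dim}}
\newcommand{\St}{\tilde{\Sigma}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[Degeneration of AdS limit sets by a direct covering]{Degeneration of anti-de Sitter limit sets along rays by a direct covering argument}
\author{Claude}
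\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tamburelli's theorem that the Lorentzian Hausdorff dimension of the limit set of a GHMC anti-de Sitter manifold tends to zero along rays of quadratic differentials. The proof works from the definition of the dimension and covers the limit set using a gradient flow on the maximal surface. The degeneration of the H\"older exponent and of the width of the convex core follows from the same covering, with explicit rates.
\end{abstract}

\section*{Introduction}
Let $S$ be a closed, connected, oriented surface of genus at least $2$. By the work of Mess (\cite{Mess}), a globally hyperbolic maximally Cauchy-compact (GHMC) anti-de Sitter structure on $S\times\R$ is determined by two Fuchsian representations, and its limit set is the graph of the circle homeomorphism that conjugates them. Krasnov and Schlenker (\cite{KS}) described the same structures by points $(h,q)\in T^{*}\T(S)$, which record the conformal class and the second fundamental form of the maximal surface. Glorieux and Monclair (\cite{GM}) attached to the limit set a Lorentzian Hausdorff dimension $\LHdim$, and Tamburelli proved that it tends to zero along every ray $(h,tq_{1})$ (\cite[Theorem 3.13]{Tam}).

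The aim of this note is to give a simpler proof of that result. We obtain it for the upper box dimension $\LBdim$, which is at least $\LHdim$. Below, $\delta(|q_{1}|)<+\infty$ is the critical exponent of the flat metric $|q_{1}|$.

\medskip\noindent
{\bf Theorem \ref{teo:main}.} {\it Let $q_{1}$ be a non-zero holomorphic quadratic differential on $(S,h)$. For $t>0$, let $\Lambda_{t}$ be the limit set of the GHMC anti-de Sitter manifold $M_{t}$ with parameters $(h,tq_{1})$. Then
\[
 \LHdim(\Lambda_{t})\leq\LBdim(\Lambda_{t})\leq\frac{\delta(|q_{1}|)}{\sqrt{t}}\ .
\]
In particular, $\LHdim(\Lambda_{t})\to0$ as $t\to+\infty$.}

\medskip
The proof in \cite{Tam} follows the chain
\[
 \LHdim(\Lambda)=\delta_{AdS}\leq\delta(I)\leq\delta(|q|)\ ,
\]
where $\delta_{AdS}$ is the critical exponent of a Lorentzian distance on the convex hull of $\Lambda$, and $I$ is the metric of the maximal surface. The equality is a main theorem of \cite{GM}, where it is derived from a coarse triangle inequality and a theory of shadows and conformal densities. The first inequality uses that the maximal surface lies in the convex hull, and compares its intrinsic distance with the Lorentzian one. The second comes from a subsolution of the Gauss equation.

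We go from the first term to the last in one step. The Lorentzian distance, its critical exponent and the convex hull do not enter, and from \cite{GM} we take only the definition of the dimension. A point $\xi$ of the limit set is an isotropic vector, and this alone forces $\log|\pr{\cdot}{\xi}|$ to have gradient of norm at least $1$ on the maximal surface. We follow the downward gradient line for length $R$ and record the fundamental domain in which it ends. Points $\xi$ with the same record are $O(e^{-R})$ apart, so it only remains to count fundamental domains.

Several ingredients are not new. The gradient bound is the elementary half of estimates of Labourie and Toulisse (\cite{LT}), extended by Mazzoli and Viaggi (\cite{MV}), who use them to compare distances and entropies. The inequality $|q|\leq I$ is classical (see \cite{KS}, \cite{BS} and \cite[Proposition 3.5]{Tam}). Both are proved below in a few lines. The final rescaling of the flat metric is as in \cite{Tam} and, earlier, in Nie's work on convex projective surfaces (\cite{Nie}). Covers of a limit set indexed by the group are standard in hyperbolic geometry (\cite{Sul}). Our contribution is to produce the cover directly from the gradient flow.

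Tamburelli also showed that the H\"older exponent $\alpha(M_{t})$ tends to $0$ and that the width $w(M_{t})$ of the convex core tends to $\pi/2$ (\cite[Theorem 2.7, Proposition 4.3]{Tam}). His proofs use, respectively, Wolf's compactification of Teichm\"uller space (\cite{Wolf}) and an estimate of Seppi (\cite{Seppi}). We deduce both limits from Theorem \ref{teo:main} by elementary arguments.

\medskip\noindent
{\bf Corollary \ref{cor:holder}.} {\it $\alpha(M_{t})\leq\delta(|q_{1}|)/\sqrt{t}$. In particular, $\alpha(M_{t})\to0$.}

\medskip\noindent
{\bf Corollary \ref{cor:width}.} {\it $\cos w(M_{t})\leq2^{1-\sqrt{t}/\delta(|q_{1}|)}$. In particular, $w(M_{t})\to\pi/2$.}

\medskip
The results of \cite{Tam} on the monotone convergence of the rescaled induced metrics are not needed, and we do not revisit them.

\subsection*{Outline of the paper}
Section \ref{sec:background} contains definitions and notation. The whole proof of the theorem is in Section \ref{sec:dim}. The two corollaries are proved in Sections \ref{sec:holder} and \ref{sec:width}.

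\section{Background}\label{sec:background}
Let $\pr{\cdot}{\cdot}$ be the symmetric bilinear form of signature $(2,2)$ on real $2\times2$ matrices with $\pr{x}{x}=-\det x$. Anti-de Sitter space is
\[
 AdS_{3}=\{x \ | \ \pr{x}{x}=-1\}/\{\pm1\}=\PSL(2,\R)\ .
\]
Its boundary consists of the isotropic lines, that is, of rank one matrices up to scale. Image and kernel identify it with $\RP\times\RP$. We use the same letter for a point and for a matrix representing it, normalised by $\pr{x}{x}=-1$ if $x\in AdS_{3}$. The group $\PSL(2,\R)\times\PSL(2,\R)$ acts by left and right multiplication and preserves $|\pr{\cdot}{\cdot}|$.

\subsection{GHMC anti-de Sitter manifolds}
Let $M$ be a GHMC anti-de Sitter manifold diffeomorphic to $S\times\R$, and put $\Gamma=\pi_{1}(S)$. We use the description of $M$ given in \cite{Mess}. The holonomy is a pair of Fuchsian representations, conjugated by an orientation-preserving homeomorphism $\phi$ of $\RP$. The limit set $\Lambda$ is the graph of $\phi$, so it is compact and $\Gamma$-invariant. The manifold $M$ is the quotient by $\Gamma$ of the domain of dependence
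\[
 \mathcal{D}(\Lambda)=\{x\in AdS_{3} \ | \ \pr{x}{\xi}\neq0 \ \text{ for all } \xi\in\Lambda\}\ .
\]

\subsection{Maximal surfaces and flat metrics}
The manifold $M$ contains a unique closed space-like Cauchy surface $\Sigma$ with zero mean curvature (\cite{BBZ}). Its preimage $\St\subset\mathcal{D}(\Lambda)$ is its universal cover. The second fundamental form of $\Sigma$ is the real part of a quadratic differential $q$, holomorphic for the conformal class of the induced metric $I$. If $h$ is the hyperbolic metric in this class, then $M\mapsto(h,q)$ is the parameterisation by $T^{*}\T(S)$ of \cite{KS}.

In a conformal coordinate, write $I=e^{2u}|dz|^{2}$ and $q=f\,dz^{2}$. The principal curvatures are $\pm\lambda$, with $\lambda=e^{-2u}|f|$. The Gauss equation and the metric $|q|=|f||dz|^{2}$ are then given by
\begin{equation}\label{eq:gauss}
 K_{I}=\lambda^{2}-1\ ,\qquad |q|=\lambda I\ .
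\end{equation}
For $q\neq0$, the metric $|q|$ is flat with conical singularities. Let $d_{|q|}$ be its length distance on $\St$, and set
\[
 \delta(|q|)=\limsup_{R\to+\infty}\frac{1}{R}\log\#\{\gamma\in\Gamma \ | \ d_{|q|}(o,\gamma o)\leq R\}\ ,
\]
which does not depend on $o\in\St$. The group $\Gamma$ acts properly and cocompactly on the length space $(\St,d_{|q|})$. By the \v{S}varc--Milnor lemma (\cite[Proposition I.8.19]{BH}) the orbit map is a quasi-isometry from $\Gamma$ with a word metric, so $0<\delta(|q|)<+\infty$.

\subsection{Lorentzian Hausdorff dimension}
For $o\in\mathcal{D}(\Lambda)$ and $\xi,\eta\in\Lambda$, the Gromov distance of \cite{GM} is
\[
 d_{o}(\xi,\eta)=\left|\frac{\pr{\xi}{\eta}}{2\pr{o}{\xi}\pr{o}{\eta}}\right|^{1/2}\ .
\]
It need not satisfy the triangle inequality, and we never use one. The Lorentzian balls are the sets $B_{o}(\xi,r)=\{\eta\in\Lambda \ | \ d_{o}(\xi,\eta)\leq r\}$ with $\xi\in\Lambda$.

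\begin{defi}[{\cite[Section 5]{GM}}]
The Lorentzian Hausdorff dimension $\LHdim(\Lambda)$ is the infimum of the $s>0$ such that, for every $\varepsilon>0$, the set $\Lambda$ can be covered by countably many balls $B_{o}(\xi_{i},r_{i})$ with $\sum_{i}r_{i}^{s}\leq\varepsilon$.
\end{defi}

Let $N(r)$ be the least number of sets of $d_{o}$-diameter at most $r$ needed to cover $\Lambda$. The upper box dimension is
\[
 \LBdim(\Lambda)=\limsup_{r\to0}\frac{\log N(r)}{\log(1/r)}\ .
\]
Since $\Lambda$ is compact, moving $o$ in $\mathcal{D}(\Lambda)$ multiplies $d_{o}$ by a function bounded away from $0$ and $\infty$. Neither dimension is affected, so we take $o\in\St$ from now on. A set of diameter at most $r$ lies in the ball of radius $r$ about any of its points, and $N(r)r^{s}\to0$ when $s>\LBdim(\Lambda)$. Hence $\LHdim(\Lambda)\leq\LBdim(\Lambda)$.

\section{Covering the limit set}\label{sec:dim}
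Throughout this section $q\neq0$. We begin with the classical bound on the principal curvatures.

\begin{lemma}\label{lm:flat}
We have $|q|\leq I$.
\end{lemma}
\begin{proof}
Away from the zeros of $q$, the function $\log|f|$ is harmonic, so
\[
 \Delta_{I}\log\lambda=-2\Delta_{I}u=2K_{I}=2(\lambda^{2}-1)\ .
\]
At a maximum point of $\lambda$ on the closed surface $\Sigma$, we have $\lambda>0$ and the left-hand side is non-positive. Thus $\lambda\leq1$ everywhere, and (\ref{eq:gauss}) concludes.
\end{proof}

\begin{lemma}\label{lm:flow}
For every $\xi\in\Lambda$ and $R>0$, there is a point $x\in\St$ with
\[
 d_{|q|}(o,x)\leq R\qquad\text{and}\qquad|\pr{x}{\xi}|\leq e^{-R}|\pr{o}{\xi}|\ .
\]
\end{lemma}
\begin{proof}
The function $b(x)=\log|\pr{x}{\xi}|$ is smooth on $\St$, because $\St\subset\mathcal{D}(\Lambda)$. Lift $\St$ locally to $\SL(2,\R)$ and let $\nu$ be a unit normal at $x$. The vectors $x$ and $\nu$ are orthogonal to each other and to $T_{x}\St$, and both have square $-1$. If $\xi^{T}$ is the component of $\xi$ in $T_{x}\St$, then
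\[
 0=\pr{\xi}{\xi}=\|\xi^{T}\|_{I}^{2}-\pr{x}{\xi}^{2}-\pr{\nu}{\xi}^{2}\ .
\]
Since $\nabla b=\xi^{T}/\pr{x}{\xi}$, this gives $\|\nabla b\|_{I}\geq1$. The unit vector field $-\nabla b/\|\nabla b\|_{I}$ is complete, because $I$ is complete. Follow it from $o$ for time $R$. Along this path $b$ decreases by at least $R$, and by Lemma \ref{lm:flat} the path has $|q|$-length at most $R$.
\end{proof}

\begin{teo}\label{teo:main}
Let $q_{1}$ be a non-zero holomorphic quadratic differential on $(S,h)$. For $t>0$, let $\Lambda_{t}$ be the limit set of the GHMC anti-de Sitter manifold $M_{t}$ with parameters $(h,tq_{1})$. Then
\[
 \LHdim(\Lambda_{t})\leq\LBdim(\Lambda_{t})\leq\frac{\delta(|q_{1}|)}{\sqrt{t}}\ .
\]
In particular, $\LHdim(\Lambda_{t})\to0$ as $t\to+\infty$.
\end{teo}
\begin{proof}
Fix $t$, and write $q=tq_{1}$ and $\Lambda=\Lambda_{t}$. Choose a compact set $K\subset\St$ containing $o$ whose translates cover $\St$, and let $D$ be its $d_{|q|}$-diameter. There is a constant $C>0$ such that
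\begin{equation}\label{eq:compact}
 \left|\frac{\pr{\xi}{\eta}}{2\pr{x}{\xi}\pr{y}{\eta}}\right|\leq C^{2}
 \qquad\text{for all }\gamma\in\Gamma,\ \ x,y\in\gamma K,\ \ \xi,\eta\in\Lambda\ .
\end{equation}
Indeed, the left-hand side is continuous on the compact set $K\times K\times\Lambda\times\Lambda$, and it is invariant under $\Gamma$.

Given $R>0$, put
\[
 U_{\gamma}=\{\xi\in\Lambda \ | \ |\pr{x}{\xi}|\leq e^{-R}|\pr{o}{\xi}| \ \text{ for some } x\in\gamma K\}\ .
\]
If $\xi,\eta\in U_{\gamma}$, with corresponding points $x,y\in\gamma K$, then (\ref{eq:compact}) gives
\[
 d_{o}(\xi,\eta)^{2}\leq C^{2}\,\frac{|\pr{x}{\xi}|}{|\pr{o}{\xi}|}\,\frac{|\pr{y}{\eta}|}{|\pr{o}{\eta}|}\leq C^{2}e^{-2R}\ .
\]
By Lemma \ref{lm:flow}, the sets $U_{\gamma}$ with $d_{|q|}(o,\gamma o)\leq R+D$ cover $\Lambda$. Therefore
\[
 N(Ce^{-R})\leq\#\{\gamma\in\Gamma \ | \ d_{|q|}(o,\gamma o)\leq R+D\}\ .
\]
Take logarithms, divide by $R$ and let $R\to+\infty$. The constants $C$ and $D$, which depend on $t$, disappear, and we get $\LBdim(\Lambda)\leq\delta(|q|)$. Finally $d_{|q|}=\sqrt{t}\,d_{|q_{1}|}$, so $\delta(|q|)=\delta(|q_{1}|)/\sqrt{t}$.
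\end{proof}

\section{H\"older exponent}\label{sec:holder}
The remaining two quantities are controlled by $\LBdim(\Lambda)$, because each of them provides many well separated points on $\Lambda$.

After an isometry of $AdS_{3}$, we may assume that $\phi$ fixes $\infty\in\RP=\R\cup\{\infty\}$. It is then an increasing homeomorphism of $\R$, and the points of $\Lambda$ are represented by
\[
 \xi_{a}=\begin{pmatrix}a&-a\phi(a)\\1&-\phi(a)\end{pmatrix}\quad(a\in\R)\ ,\qquad
 \xi_{\infty}=\begin{pmatrix}0&-1\\0&0\end{pmatrix}\ .
\]
Set $\ell(a,b)=\sqrt{(a-b)(\phi(a)-\phi(b))}$. Computing $\det(\xi_{a}+\xi_{b})$ and $\det(\xi_{a}+\xi_{\infty})$, we find
\begin{equation}\label{eq:products}
 2\pr{\xi_{a}}{\xi_{b}}=-\ell(a,b)^{2}\ ,\qquad2\pr{\xi_{a}}{\xi_{\infty}}=-1\ .
\end{equation}

\begin{lemma}\label{lm:separated}
There is $c>0$, depending only on $\Lambda$ and $o$, with the following property. If $0\leq a_{0}<\dots<a_{n}\leq1$ and $\ell(a_{i},a_{i+1})\geq\varepsilon>0$ for all $i$, then $N(c\varepsilon)>n$.
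\end{lemma}
\begin{proof}
The function $|\pr{o}{\xi_{a}}|$ is bounded on $[0,1]$. By (\ref{eq:products}), there is $c>0$ such that $d_{o}(\xi_{a},\xi_{b})\geq2c\,\ell(a,b)$ for $a,b\in[0,1]$. Since $\phi$ is increasing, $\ell(a_{i},a_{j})\geq\varepsilon$ for all $i\neq j$. Hence a set of diameter at most $c\varepsilon$ contains at most one of the $n+1$ points $\xi_{a_{i}}$.
\end{proof}

\begin{defi}[\cite{Tam}]
The H\"older exponent $\alpha(M)$ is the supremum of the $\alpha\in(0,1]$ for which both $\phi$ and $\phi^{-1}$ are $\alpha$-H\"older maps of $\RP$.
\end{defi}

\begin{cor}\label{cor:holder}
We have $\alpha(M)\leq\LBdim(\Lambda)$. Hence $\alpha(M_{t})\leq\delta(|q_{1}|)/\sqrt{t}$, and $\alpha(M_{t})\to0$ as $t\to+\infty$.
\end{cor}
\begin{proof}
If $\phi^{-1}$ is $\alpha$-H\"older, there is $k>0$ with $|\phi(a)-\phi(b)|\geq k^{2}|a-b|^{1/\alpha}$ on $[0,1]$. As $\alpha\leq1$, the points $a_{i}=i/n$ satisfy $\ell(a_{i},a_{i+1})\geq kn^{-1/\alpha}$. Lemma \ref{lm:separated} gives $N(ckn^{-1/\alpha})>n$ for all $n$, so $\LBdim(\Lambda)\geq\alpha$. Now apply Theorem \ref{teo:main}.
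\end{proof}

\section{Width of the convex core}\label{sec:width}
Let $\mathcal{C}(\Lambda)\subset AdS_{3}$ be the convex hull of $\Lambda$, taken in the affine chart $\pr{o}{\cdot}\neq0$. Its quotient by $\Gamma$ is the convex core of $M$.

\begin{defi}[\cite{BS}]
The width $w(M)$ is the supremum of the lengths of time-like geodesic segments in $\mathcal{C}(\Lambda)$. It is $0$ if there are none.
\end{defi}

Relations between the width and the cross-ratio distortion of $\phi$ go back to \cite{BS} and \cite{Seppi}. The four-point computation below is in the same spirit.

\begin{prop}\label{prop:width}
We have $w(M)\leq\pi/2$, and $\cos w(M)\leq2^{1-1/s}$ for every $s>0$ such that $s\geq\LBdim(\Lambda)$.
\end{prop}
\begin{proof}
We keep the notation of Section \ref{sec:holder} and write $w=w(M)$. The map $a\mapsto\xi_{a}$ is continuous on $\R$, and $\xi_{a}/(a\phi(a))\to\xi_{\infty}$ as $a\to+\infty$. Hence $\pr{o}{\xi_{a}}$ has the same sign for all $a\in\R\cup\{\infty\}$, and $\mathcal{C}(\Lambda)$ is the projection of the vectors of square $-1$ in the convex cone generated by the $\xi_{a}$. By (\ref{eq:products}), any two vectors of this cone have non-positive product. Points at distance $\theta$ along a time-like geodesic have product $-\cos\theta$, so $w\leq\pi/2$.

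Moreover, any $x,y$ of square $-1$ in the cone satisfy
\begin{equation}\label{eq:cos}
 -\pr{x}{y}\geq\cos w\ .
\end{equation}
This is clear if $-\pr{x}{y}\geq1$. Otherwise $x$ and $y$ are joined in $\mathcal{C}(\Lambda)$ by a time-like segment of length $\arccos(-\pr{x}{y})$, which is at most $w$.

Given real numbers $a<b$, choose by continuity $p\in(a,b)$ with $\ell(a,p)=\ell(p,b)$, and call this value $m$. By (\ref{eq:products}), the vectors
\[
 x=\frac{\xi_{a}+\xi_{b}}{\ell(a,b)}\ ,\qquad y=\frac{\xi_{p}}{m}+m\,\xi_{\infty}
\]
have square $-1$, and $-\pr{x}{y}=2m/\ell(a,b)$. Thus (\ref{eq:cos}) gives $m\geq\kappa\,\ell(a,b)$, where $\kappa=\frac{1}{2}\cos w$. We may assume $\kappa>0$, since otherwise there is nothing to prove.

Starting from $[0,1]$ and splitting every interval in this way $n$ times, we obtain $2^{n}$ consecutive intervals, each with $\ell\geq\kappa^{n}\ell(0,1)$. By Lemma \ref{lm:separated}, $N(c\kappa^{n}\ell(0,1))>2^{n}$. Therefore $s\geq\log2/\log(1/\kappa)$, that is, $\kappa\leq2^{-1/s}$.
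\end{proof}

\begin{cor}\label{cor:width}
We have $\cos w(M_{t})\leq2^{1-\sqrt{t}/\delta(|q_{1}|)}$, and $w(M_{t})\to\pi/2$ as $t\to+\infty$.
\end{cor}
\begin{proof}
By Theorem \ref{teo:main}, we can take $s=\delta(|q_{1}|)/\sqrt{t}$ in Proposition \ref{prop:width}.
\end{proof}

\end{document}
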